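\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\myparagraph}[1]{\bigskip\noindent\textbf{#1}.}
\newcommand{\mycase}[1]{\medskip\noindent\underline{Case~#1}:}
\newcommand{\pour}{\mathsf{pour}}
\newcommand{\DoublePouring}{\textsc{DoublePouring}}

\title{Pouring as Mixing:\\ A Tight Bound for the Double Pouring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a well-known puzzle, several vessels contain integral volumes of water, and the only
permitted operation is to double the content of one vessel by pouring from another.
If there are at least three vessels then one of them can always be emptied.
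The basic quantitative question is how many pourings this takes in the worst case,
as a function of the total volume $n$. The known lower bound is $\Omega(\log n)$, while the
best upper bounds have been $O(\log^2 n)$ for three vessels and $O(\log n\log\log n)$ for four
or more. We close both gaps by proving that $60\log_2 n+O(1)$ pourings always suffice,
already with three vessels. Further, such a sequence of pourings can be computed in time
polynomial in $\log n$. The proof assigns fictitious integer concentrations to the vessels,
so that each pouring becomes a mixing operation, and then adapts the same-parity mixing
technique developed by Coviello Gonzalez and Chrobak for microfluidic mixing graphs.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec: introduction}

\emph{Pouring problems} ask which distributions of a fluid among unmarked vessels can be
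produced, and how quickly, when only certain transfers are allowed. One of the simplest
transfers is \emph{doubling}, in which a vessel receives exactly as much as it already holds.
A puzzle based on this operation was posed at the 1971 All-Soviet-Union mathematical
olympiad. It reappeared as Problem~B-6 of the 1993 Putnam competition, in Winkler's
collection~\cite{winkler}, and as an IBM research challenge in 2015
(see~\cite{frw,jl} for its history).

In this puzzle there are $k$ vessels of unlimited capacity. A \emph{state} is the list of the
volumes that they hold. A \emph{pouring} selects two vessels, with volumes $x\le y$, and
changes these volumes to $2x$ and $y-x$. The task is as follows.

\begin{description}
\item[\DoublePouring:] Given a state with positive integer volumes, find a sequence of
pourings, as short as possible, after which some vessel is empty.
\end{description}

For example, state $(1,4,6)$ is solved by the three pourings
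$(1,4,6)\to(2,4,5)\to(4,4,3)\to(8,0,3)$. With two vessels there may be no solution, as
state $(1,2)$ shows. With $k\ge3$ vessels a solution always exists, and we write $\pour_k(n)$
for the length of a shortest solution, maximized over all instances with $k$ vessels and
total volume $n$. This paper is about the growth rate of $\pour_k(n)$.
All logarithms are to base $2$.

\myparagraph{Related work}
Winkler~\cite{winkler} describes two solutions for three vessels. One takes $O(n^2)$ pourings.
The other, due to Janson, takes $O(n\log n)$ pourings. It imitates division with remainder
to decrease the smallest volume in each round. Frei, Rossmanith and Wehner~\cite{frw} modified
Janson's round so that it halves the smallest volume. They proved that
\begin{equation*}
	\lceil\log((n+1)/5)\rceil \;\le\; \pour_3(n) \;\le\; (\log n)^2,
\end{equation*}
and they left the gap between these bounds as an open problem.

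J\"ager and Lehtil\"a~\cite{jl} studied arbitrary $k$. For $k\ge 4$ they extended the
$\Omega(\log n)$ lower bound and proved an upper bound of $O(\log n\log\log n)$, with an
algorithm that exploits divisibility of the volumes by powers of $2$. For $k=3$ they obtained
$O(\log n)$ in two special cases: when the smallest volume divides the middle one, and
when $n$ divided by the greatest common divisor of the volumes is a power of $2$. To our
knowledge, the order of $\pour_k(n)$ was not known for any $k\ge3$.
Exact values for $k=3$ and small $n$ have been found by computer search~\cite{frw,oeis}.

Our approach originates in a different area. Coviello Gonzalez and Chrobak~\cite{cgc}
consider microfluidic chips in which two droplets can be mixed, so that both acquire the
mean of their concentrations. They characterize the sets of droplets that can be mixed
perfectly. Their key idea is to keep all concentrations integral by mixing only those of
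the same parity, and to measure progress with a potential function. When the
same-parity mixes lead nowhere, they gain additional options by allowing an extra
bit of precision. They do not consider pouring problems.

\myparagraph{Our results}
We determine the order of $\pour_k(n)$ for every $k\ge3$. The bound is derived from a
stronger statement about real volumes. In the theorem below, $O(1)$ stands for an absolute
constant.

\begin{theorem}\label{thm: main}
The following hold.
\begin{description}
\item[(a)] Let three vessels hold non-negative real volumes with total $1$, and let
	$0<\varepsilon<1$. Then there is a sequence of at most $60\log(1/\varepsilon)+O(1)$ pourings
	after which some vessel holds at most $\varepsilon$.
\item[(b)] For all $n\ge k\ge 3$ we have $\pour_k(n)\le 60\log n+O(1)$. Consequently,
	$\pour_k(n)=\Theta(\log n)$ for each fixed $k\ge3$.
\item[(c)] A solution whose length satisfies the bound in~(b) can be computed in time
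	polynomial in $\log n$.
\end{description}
\end{theorem}

Part~(b) can be restated in terms of the function $g(N,k)$ from~\cite{jl}, the smallest total
volume of an instance that needs at least $N$ pourings. We obtain $g(N,k)=2^{\Theta(N)}$ for
each fixed $k\ge3$. The previous lower bound on $g(N,3)$ was $2^{\sqrt N}$.

The link between pouring and mixing is that a pouring combines two \emph{equal} volumes.
So if the vessels contain solutions of different concentrations, the new concentration in
the receiving vessel is the mean of two old ones. The puzzle has no concentrations, so we are
free to invent them. We choose integers, of both signs, for which the net amount of reactant is
nearly zero. Among three integers some two have the same parity, so, as in~\cite{cgc}, there
is always a mix that keeps them integral. Such mixes drive the concentrations towards zero.
Eventually all of the net reactant is located in one vessel, whose volume must then be tiny.

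Same-parity mixing alone turns out to be exactly too slow: it only recovers what is spent on
setting it up. We speed it up by occasionally using an extra bit of precision. The result
is a round of $O(\log(1/a))$ pourings that reduces the smallest volume from $a$ to
$O(a^{19/18})$, where volumes are measured as fractions of the total. A round of the
algorithm in~\cite{frw} has the same cost and reduces $a$ to $a/2$.

Some ingredients are classical. With our choice of concentrations, same-parity mixing is
Stein's binary gcd algorithm~\cite{stein}. Running a gcd computation on an approximation of the
true data goes back to Lehmer~\cite{lehmer}. Our speed-up uses divisibility of the sum of two
odd numbers by powers of $2$, which also underlies the plus-minus algorithm of Brent and
Kung~\cite{brentkung}. The only external result needed in the proofs is Dirichlet's
approximation theorem.

\myparagraph{Overview of the paper}
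Section~\ref{sec: preliminaries} fixes the notation. In Section~\ref{sec: auxiliary} we show
how to turn one vessel of volume $a$ into two vessels of volume $O(\sqrt a)$.
Section~\ref{sec: mixing} develops the correspondence between pouring and mixing, and uses
it to turn two vessels of volumes $x,y$ into one of volume $O(xy)$. These two conversions cancel
each other, so the progress has to be made between them. It comes from the faster mixing
procedure in Section~\ref{sec: short schedules}. We combine these results in
Section~\ref{sec: log bound}, proving Theorem~\ref{thm: main}(a) and~(b).
Part~(c) is proved in Section~\ref{sec: running time}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec: preliminaries}

We begin with the lower bound. It is known~\cite{frw,jl}, and we include a short counting
argument only to make Theorem~\ref{thm: main}(b) self-contained.

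\begin{observation}\label{obs: lower bound}
For each fixed $k\ge3$, $\pour_k(n)=\Omega(\log n)$.
\end{observation}

\begin{proof}
Let $T=\pour_k(n)$. A solution is described by a list of at most $T$ donor--receiver pairs and
by the vessel that ends up empty, so there are at most $k^{2T+1}$ descriptions. Fix one.
Each pouring in it is an invertible linear map, so the final volume of the specified vessel is a
non-zero linear form in the initial volumes. If all coefficients of this form are equal, it
vanishes on no instance. Otherwise, take two vessels with different coefficients. For any volumes
of the other $k-2$ vessels, the form vanishes on at most one instance with total $n$.
Each description thus solves at most $n^{k-2}$ of the $\binom{n-1}{k-1}$ instances, which gives
$k^{2T+1}=\Omega(n)$.
\end{proof}

\myparagraph{Normalized states}
From now on there are three vessels. Scaling all volumes does not affect which pourings are
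possible, so unless stated otherwise \emph{the volumes are non-negative reals with total $1$}.
Note that a transfer that doubles the receiving vessel is a valid pouring if and only if it
leaves a non-negative volume in the donor.

The next observation is the basis of Janson's algorithm~\cite{winkler}.

\begin{observation}\label{obs: binary}
Let vessels $A,B,C$ hold $a,b,c$, and let $s\ge0$ and $0\le q<2^s$ be integers.
If $b\ge qa$ and $c\ge(2^s-1-q)a$, then $s$ pourings produce the state
$(2^sa,\ b-qa,\ c-(2^s-1-q)a)$.
\end{observation}

\begin{proof}
For $i=0,\dots,s-1$, pour $2^ia$ into $A$. Take it from $B$ if bit $i$ of $q$ is $1$, and from
$C$ otherwise. By the assumptions, no volume becomes negative.
\end{proof}

\myparagraph{Rational approximation}
We use Dirichlet's theorem in the following form (see, for example,~\cite{khinchin}).
For all reals $\alpha>0$ and $Q\ge1$ there are coprime integers $u,v$ such that
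\begin{equation}\label{eqn: dirichlet}
	1\le u\le Q, \qquad v\ge0, \qquad |u\alpha-v|<1/Q .
\end{equation}
One can take for $v/u$ the last convergent of the continued fraction of $\alpha$ whose
denominator is at most $Q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Some Auxiliary Lemmas}
\label{sec: auxiliary}

In this section vessels $A,B,C$ hold volumes $0<a\le b\le c$, and $t=\log(1/a)$.
The first lemma is the round of Frei, Rossmanith and Wehner~\cite{frw}, stated for real
volumes. We will apply it only a constant number of times.

\begin{lemma}\label{lem: halving}
There is a sequence of at most $t+1$ pourings after which some vessel holds at most $a/2$.
\end{lemma}

\begin{proof}
Let $q\ge1$ be an integer nearest to $b/a$, and let $s=\lfloor\log q\rfloor$. Both $(q-2^s)a$ and
$(2^s-1)a$ are at most $(q-1)a\le b\le c$. So Observation~\ref{obs: binary} applies to $s$ and
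$q-2^s$, and it leaves $2^sa$ in $A$ and $2^sa+(b-qa)$ in $B$. One more pouring, between
$A$ and $B$, leaves $|b-qa|\le a/2$ in the donor. Since $qa\le a+b\le1$, we have $s\le t$.
\end{proof}

The second lemma trades one very small vessel for two moderately small ones. We first use $A$ to
make a small, carefully chosen change in $B$. Pourings between $B$ and $C$ then
amplify this change until it nearly empties one of them.

\begin{lemma}\label{lem: split}
There is a sequence of at most $t+1$ pourings after which two vessels hold at most
$\delta=\sqrt{2a}$ each.
\end{lemma}

\begin{proof}
If $b\le\delta$ then there is nothing to do, so assume that $c\ge b>\delta$. Let $s$ be an integer
nearest to $t/2$. Then $2^sa\le\delta$ and $2^{-s}\le\delta$. In particular,
Observation~\ref{obs: binary} applies to $s$ and to every $q\in\{0,\dots,2^s-1\}$. Whichever $q$ we
use, afterwards $A$ holds $2^sa\le\delta$, while $B$ and $C$ together hold
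\begin{equation*}
	S \;=\; 1-2^sa \;>\; 2\delta-\delta \;\ge\; 2^sa .
\end{equation*}
Let $h$ be the smallest integer with $2^{h+s}a\ge S$. Then $h\ge1$ and $2^{h+s}a<2S\le2$.
Therefore $h+s<t+1$, and the number $d=2^ha$ satisfies $d/2<2^{-s}\le\delta$.

We now choose $q$. The $2^s$ points $2^h(b-qa)$ form an arithmetic progression with difference
$d$. The closed intervals of length $d$ centered at these points cover an interval of length
$2^sd\ge S$, and this interval contains an integer multiple of $S$. So for some $q$ the point
$2^h(b-qa)$ is within distance $\delta$ of a multiple of $S$.

Apply Observation~\ref{obs: binary} with this $q$, and then pour $h$ times between $B$ and $C$. Each
of these $h$ pourings changes the volume $\beta$ of $B$ into $2\beta$ or $2\beta-S$. The final volume
of $B$ is thus congruent to $2^h(b-qa)$ modulo $S$. As it lies in $[0,S]$, it is within $\delta$ of
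$0$ or of $S$. Hence $B$ or $C$ holds at most $\delta$, and so does $A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pouring as Mixing}
\label{sec: mixing}

We now call the vessels $X,Y,Z$, and we denote the volumes of $X$ and $Y$ by $x$ and $y$. Given
positive integers $u$ and $v$, imagine that $X$ has concentration $u$, that $Y$ has concentration
$-v$, and that $Z$ contains pure buffer, with concentration $0$. Pouring from $Z$ to $X$ changes
the concentration of $X$ to $u/2$, and pouring from $Y$ to $X$ changes it to $(u-v)/2$.
The net amount of reactant, $ux-vy$, is conserved.

We first describe the evolution of the concentrations on their own. Then we show when it can be
realized by actual pourings.

\subsection{Schedules}
\label{subsec: schedules}

We consider three \emph{moves} on pairs $(u,v)$ of positive integers.
\begin{description}
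\item[Dilution:] Replace an even entry by its half.
\item[Mix:] If the entries are different and have the same parity, replace the larger one by half of
	their difference.
\item[Rescaling:] Double both entries.
\end{description}
A rescaling is only a change of units, which gives us one more bit of precision.
The \emph{length} of a sequence of moves is its number of dilutions and mixes, and its
\emph{precision} is its number of rescalings. A \emph{schedule} for $(u,v)$ is a sequence of moves
that converts $(u,v)$ into $(1,1)$.

\begin{observation}\label{obs: plain schedule}
If $u,v$ are coprime positive integers then $(u,v)$ has a schedule of precision $0$ whose length $T$
satisfies $2^T\le uv$.
\end{observation}

\begin{proof}
Two of the concentrations $u,-v,0$ have the same parity, and we mix them. That is, we dilute if
one entry is even. Otherwise both entries are odd and, unless the pair is $(1,1)$, they are
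different, so we apply a mix. Each of these moves preserves coprimality and reduces $uv$ by a factor of
at least $2$.
\end{proof}

\subsection{Executing a schedule}
\label{subsec: executing}

For a quadruple $(x,y;u,v)$, where $x,y\ge0$ are reals and $u,v$ are positive integers, define
its \emph{excess} $e$ and its \emph{scale} $\lambda$ by
\begin{equation*}
	e \;=\; |ux-vy|, \qquad\qquad \lambda \;=\; \min\{x/v,\;y/u\}.
\end{equation*}
When the excess is small, $(x,y)$ is close to $(\lambda v,\lambda u)$, so the vessel with the
larger entry of $(u,v)$ is normally the one with the smaller volume. We call the quadruple
\emph{crossed} if $(u-v)(x-y)\ge0$. In particular, it is crossed when $u=v$.

On a quadruple that is not crossed, the moves act as follows:
\begin{align*}
	\text{dilution of $u$:}&\qquad (x,y;u,v)\;\to\;(2x,\ y;\ u/2,\ v),\\
	\text{mix with $u>v$:}&\qquad (x,y;u,v)\;\to\;(2x,\ y-x;\ (u-v)/2,\ v),\\
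	\text{rescaling:}&\qquad (x,y;u,v)\;\to\;(x,\ y;\ 2u,\ 2v).
\end{align*}
The dilution of $v$ and the mix with $v>u$ are symmetric. The mix shown above is always a valid
pouring from $Y$ to $X$, because $u>v$ implies $x<y$ in a quadruple that is not crossed. The dilution
is a valid pouring from $Z$ to $X$ provided that the new volumes satisfy $2x+y\le1$.
A rescaling involves no pouring.

\begin{observation}\label{obs: moves}
Let $(x,y;u,v)$ have excess $e$ and scale $\lambda$. Then:
\begin{description}
\item[(a)] $x+y\le\lambda(u+v)+e$.
\item[(b)] A dilution or a mix preserves $e$ and at most doubles $\lambda$.
	A rescaling doubles $e$ and halves $\lambda$.
\item[(c)] If the quadruple is crossed, then one pouring between $X$ and $Y$ leaves them with
	volumes whose minimum is at most $e$ and whose product is at most $2\lambda e$.
\end{description}
\end{observation}

\begin{proof}
(a) By symmetry assume that $ux\ge vy$. Then $y=\lambda u$ and $x=\lambda v+e/u$.

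(b) The claims about dilutions and rescalings are immediate. Consider a mix with $u>v$.
The excess is preserved because $(u-v)x-v(y-x)=ux-vy$. The new scale is
\begin{equation*}
	2\min\Big\{\frac xv,\ \frac{y-x}{u-v}\Big\}.
\end{equation*}
If $\lambda=x/v$, this is at most $2\lambda$. Otherwise $y=\lambda u$ and $x\ge\lambda v$, so
$y-x\le\lambda(u-v)$, and the same bound follows.

(c) By symmetry assume that $u\ge v$ and $x\ge y$. Then $\lambda=y/u$ and $e=ux-vy\ge u(x-y)$.
Pouring from $X$ to $Y$ produces the volumes $x-y\le e/u$ and $2y=2\lambda u$.
\end{proof}

\begin{lemma}\label{lem: execution}
Suppose that $X$ and $Y$ hold $x$ and $y$, and let $(x,y;u,v)$ have excess $e$ and scale $\lambda$.
Suppose also that $(u,v)$ has a schedule of length $T$ and precision $J$ such that
\begin{equation}\label{eqn: reservoir}
	2^{T+1}\lambda+2^Je\;\le\;1 .
\end{equation}
Then there is a sequence of at most $T+1$ pourings after which the volumes of $X$ and $Y$ have
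minimum at most $2^Je$ and product at most $2^{T+1}\lambda e$.
\end{lemma}

\begin{proof}
Apply the moves of the schedule to the quadruple, stopping as soon as it is crossed. This
happens at the latest when the schedule ends, since then $u=v=1$. For the moment we treat the moves
as formal operations and ignore vessel $Z$.

Let $(x_i,y_i;u_i,v_i)$ be the quadruple after $i$ moves, with excess $e_i$ and scale $\lambda_i$.
Let $T_i$ and $J_i$ be the length and the precision of the first $i$ moves.
By Observation~\ref{obs: moves}(b),
\begin{equation}\label{eqn: invariants}
	e_i=2^{J_i}e \qquad\text{and}\qquad \lambda_i\le2^{T_i-J_i}\lambda .
\end{equation}
The number $\sigma_i=2^{T_i-J_i}(u_i+v_i)$ depends only on the schedule, so it is defined for all
of its moves. It never decreases: a mix halves the sum of the entries, a dilution reduces this sum by
less than half, and a rescaling doubles it. At the end of the schedule its value is $2^{T-J+1}$, so
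$\sigma_i\le2^{T+1}$ for all $i$. By Observation~\ref{obs: moves}(a), \eqref{eqn: invariants}
and~\eqref{eqn: reservoir},
\begin{equation*}
	x_i+y_i \;\le\; \lambda_i(u_i+v_i)+e_i \;\le\; \sigma_i\lambda+2^Je \;\le\; 1 .
\end{equation*}
So the volume of $Z$ never becomes negative, and all our dilutions and mixes are valid pourings.

Suppose that we stop after $i$ moves. We have used $T_i\le T$ pourings, and we make one more, as in
Observation~\ref{obs: moves}(c). By~\eqref{eqn: invariants}, the resulting volumes have
minimum at most $e_i\le2^Je$ and product at most $2\lambda_ie_i\le2^{T+1}\lambda e$.
\end{proof}

\subsection{From a small product to a small vessel}
\label{subsec: merge}

Our first application of Lemma~\ref{lem: execution} needs only the schedules of precision $0$.

\begin{lemma}\label{lem: merge}
Suppose that two vessels hold volumes $x,y$ with $xy\le\rho$, where $0<\rho\le1/16$. Then there is a
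sequence of at most $\log(1/\rho)$ pourings after which some vessel holds at most $4\rho$.
\end{lemma}

\begin{proof}
We can assume that $x,y>4\rho$. Apply~\eqref{eqn: dirichlet} to $\alpha=x/y$ and $Q=y/(4\rho)>1$.
We obtain coprime $u,v$ with $u\le y/(4\rho)$ and $e=|ux-vy|<4\rho\le1/4$. As $ux>4\rho$, we have
$v\ge1$. Further,
\begin{equation*}
	ux\;\le\;\frac{xy}{4\rho}\;\le\;\frac14, \qquad
	vy\;\le\;ux+e\;\le\;\frac12, \qquad
	uv\;\le\;\frac{y}{4\rho}\cdot\frac1{2y}\;=\;\frac1{8\rho}.
\end{equation*}
Take the schedule from Observation~\ref{obs: plain schedule}, for which $J=0$ and $2^T\le uv$.
Since $\lambda\le x/v$, we have $2^{T+1}\lambda\le2ux\le1/2$, so~\eqref{eqn: reservoir} holds.
By Lemma~\ref{lem: execution}, at most $T+1\le\log(1/\rho)$ pourings produce a volume of at most
$e<4\rho$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

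\section{Short Schedules}
\label{sec: short schedules}

For entries bounded by $M$, Observation~\ref{obs: plain schedule} gives length at most $2\log M$.
That strategy is no better in the worst case: on the pair $(2^\ell,2^\ell-1)$ it makes $2\ell-1$ moves.
In this section we show that extra precision allows us to reduce the coefficient $2$.

\begin{theorem}\label{thm: short schedules}
Let $u,v$ be coprime positive integers and let $M=\max\{u,v\}$. Then $(u,v)$ has a schedule whose
length $T$ and precision $J$ satisfy $J\le T$ and $2^T\le3M^{19/10}$.
\end{theorem}

\myparagraph{Proof outline}
The slow moves are the dilutions. A dilution only halves the product $uv$, while a mix of two
comparable entries reduces it by a larger factor. A long run of dilutions occurs when one entry is
divisible by a high power of $2$. In this situation we make a \emph{detour}. It uses rescalings to reach
a pair of odd entries whose \emph{sum} is divisible by a high power of $2$. From such a pair we can make
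a long run of mixes, each of which halves the sum, and so we reduce both entries at once.

Table~\ref{tab: example} shows an example. The schedule there has length $7$, and it draws $42$ units from
$Z$. For the same pair, the schedule from Observation~\ref{obs: plain schedule} has length $9$ and draws
$938$ units.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccc}
move & & mix & dilution & rescaling & mix & dilution & mix & mix & mix\\ \hline
$u,v$ & $75,11$ & $32,11$ & $16,11$ & $32,22$ & $5,22$ & $5,11$ & $5,3$ & $1,3$ & $1,1$\\
$x,y$ & $11,75$ & $22,64$ & $44,64$ & $44,64$ & $88,20$ & $88,40$ & $48,80$ & $96,32$ & $64,64$
\end{tabular}
\caption{A schedule with a detour, executed on (non-normalized) volumes with excess $0$.
One more pouring empties a vessel.}
\label{tab: example}
\end{table}

A detour does not always pay off, and we use a potential function to analyze when it does. Call a pair
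\emph{reduced} if its entries are odd and coprime. For $u\ge v\ge1$ let
\begin{equation*}
	\Psi(u,v)\;=\;\Psi(v,u)\;=\;(2u-v)\,v^{9/10}.
\end{equation*}
Then $\Psi(u,v)\ge1$ and $\Psi(1,1)=1$. We build the schedule from \emph{blocks}. A block is a sequence of
moves that converts a reduced pair into a reduced pair, starts with a mix, and has each rescaling
directly followed by a dilution or a mix.

\begin{lemma}\label{lem: block}
For each reduced pair $(u,v)$ with $u>v$ there is a block, of some length $L\ge1$, that converts it
into a pair $(u',v')$ with $2^L\,\Psi(u',v')\le\Psi(u,v)$.
\end{lemma}

\begin{proof}
Write $u-v=2^\ell w$, where $w$ is odd and $\ell\ge1$. Note that $w$ and $v$ are coprime. Let
\begin{equation*}
	\xi=\frac{u-v}{v}, \qquad r=\frac wv, \qquad \eta=\frac{2\xi}{1+2\xi}.
\end{equation*}
Then $2^\ell=\xi/r$ and $\Psi(u,v)=(1+2\xi)v^{19/10}$. So we need a block for which the quantity
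$R=2^L\,\Psi(u',v')/v^{19/10}$ is at most $1+2\xi$. We will use the inequality $3^{1/10}<6/5$.

In the first two cases we take the \emph{direct block}, which consists of a mix and $\ell-1$
dilutions of the first entry. It has length $\ell$ and it ends in the reduced pair $(w,v)$.

\mycase{1} $r\ge1$. Then $\Psi(w,v)=(2r-1)v^{19/10}$, so $R=(\xi/r)(2r-1)<2\xi$.

\mycase{2} $r<1$, and $r\ge1/3$ or $r^{1/10}\ge\eta$. Now
$\Psi(w,v)=(2-r)r^{9/10}v^{19/10}$, so
\begin{equation*}
	R\;=\;\xi\,(2-r)\,r^{-1/10}.
\end{equation*}
If $r\ge1/3$ then $R\le\frac53\cdot3^{1/10}\,\xi<2\xi$.
If $r^{1/10}\ge\eta$ then $R<2\xi/\eta=1+2\xi$.

\mycase{3} $r<1/3$ and $r^{1/10}<\eta$. In this case we make a detour. Let $i$ be the smallest integer
with $2^iw>v$. Then $i\ge1$ and $2^i\le2/r$. The block has four stages.
\begin{enumerate}
\item Mix, obtaining $(2^{\ell-1}w,\,v)$. This stage has length $1$.
\item Convert this pair into $(2^iw,\,v)$. If $i\le\ell-1$, dilute the first entry $\ell-1-i$ times.
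	Otherwise, repeat $i-\ell+1$ times a rescaling followed by a dilution of the second entry.
	This stage has length $|i-\ell+1|$.
\item Rescale, mix, and dilute the second entry:
	\begin{equation*}
		(2^iw,\,v)\;\to\;(2^{i+1}w,\,2v)\;\to\;(2^iw-v,\,2v)\;\to\;(2^iw-v,\,v).
	\end{equation*}
	This stage has length $2$. The resulting pair is reduced, because $v$ is odd and coprime to $w$.
	The sum of its entries is $2^iw$.
\item Mix $i-1$ times. To see that this is possible, consider a reduced pair whose sum is divisible by
	$4$. Its entries are different, so it can be mixed. The mix halves the sum, which stays even, and
	it keeps one odd entry. So the new pair is again reduced.
\end{enumerate}
We end in a reduced pair $(u',v')$ with $u'+v'=2w$. The length of the block is
\begin{equation*}
	L\;=\;|i-\ell+1|+i+2\;=\;\max\{\ell+1,\ 2i-\ell+3\}.
\end{equation*}
Using $2^\ell=\xi/r$ and $2^i\le2/r$, we obtain
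\begin{equation}\label{eqn: detour length}
	2^L\;\le\;\frac1r\,\max\Big\{2\xi,\ \frac{32}{\xi}\Big\}.
\end{equation}

Next we bound the new potential. The entries $u',v'$ are equal, in some order, to $(2-\tau)w$ and $\tau w$,
for some $\tau\in(0,1]$. Thus $\Psi(u',v')=(4-3\tau)\tau^{9/10}w^{19/10}$. Two applications of the
inequality between arithmetic and geometric means give
\begin{equation*}
	(4-3\tau)\,\tau^{9/10}\;\le\;(4-3\tau)\,\frac{1+9\tau}{10}
	\;=\;\frac{(12-9\tau)(1+9\tau)}{30}\;\le\;\frac{(13/2)^2}{30}\;<\;\frac32 .
\end{equation*}
Together with~\eqref{eqn: detour length}, this yields
\begin{equation*}
	R\;\le\;\max\Big\{3\xi\,r^{9/10},\ \frac{48\,r^{9/10}}{\xi}\Big\}.
\end{equation*}
As $r<1/3$, the first term is less than $3^{1/10}\xi<2\xi$. For the second term, note that
$1+2\xi=1/(1-\eta)$ and $\xi=\eta/(2(1-\eta))$. As $r^{1/10}<\eta$,
\begin{equation*}
	\frac{48\,r^{9/10}}{\xi}\;<\;\frac{48\,\eta^9}{\xi}\;=\;96\,\eta^8(1-\eta)
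	\;=\;96\,\big(\eta^4(1-\eta)\big)^2\,(1+2\xi).
\end{equation*}
On $[0,1]$ the function $\eta^4(1-\eta)$ attains its maximum at $\eta=4/5$, where it equals
$256/3125<1/10$. So the second term is also less than $1+2\xi$.
\end{proof}

\myparagraph{Completing the proof}
We can now prove Theorem~\ref{thm: short schedules}. Suppose first that $(u,v)$ is reduced. Apply
Lemma~\ref{lem: block}, or its mirror image, for as long as the entries are different. Each block at least
halves $\Psi$, and $\Psi\ge1$, so this process ends. The last pair is reduced and has equal entries, so
it is $(1,1)$. Multiplying the inequalities for all blocks, we obtain a schedule with
\begin{equation*}
	2^T\;\le\;\Psi(u,v)\;\le\;2M^{19/10}.
\end{equation*}

Otherwise one entry is even, say $u$, and $v$ is odd. The pair $(v+2u,\,v)$ is reduced, and the schedule
just constructed for it starts with a mix that produces $(u,v)$. Removing this mix gives a schedule
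for $(u,v)$ with
\begin{equation*}
	2^T\;\le\;\tfrac12\,\Psi(v+2u,\,v)\;=\;\tfrac12\,(v+4u)\,v^{9/10}\;\le\;\tfrac52\,M^{19/10}.
\end{equation*}
In both cases each rescaling is directly followed by a dilution or a mix, so $J\le T$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Logarithmic Bound for the Number of Pourings}
\label{sec: log bound}

In this section we prove Theorem~\ref{thm: main}(a) and~(b). If two vessels hold at most $\delta$ each,
then the product of their volumes is at most $\delta^2$. With short schedules we can increase this
exponent.

\begin{lemma}\label{lem: gain}
Suppose that two vessels hold at most $\delta$ each, where $0<\delta\le1/9$. Then there is a sequence of
at most $\frac{19}{9}\log(1/\delta)$ pourings after which the product of their volumes is at most
$8\,\delta^{19/9}$.
\end{lemma}

\begin{proof}
Let the volumes be $x\le y\le\delta$. We can assume that $x>0$. Let $Q=(9\delta)^{-10/9}$, so that
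$Q\ge1$ and $Q^{9/10}\delta=1/9$. Since $9^{1/9}<4/3$,
\begin{equation*}
	\frac23\cdot\frac\delta Q\;=\;6\cdot9^{1/9}\,\delta^{19/9}\;<\;8\,\delta^{19/9}.
\end{equation*}
It is thus sufficient to make the product at most $\frac23\,\delta/Q$.

Apply~\eqref{eqn: dirichlet} to $\alpha=x/y$ and $Q$. We obtain coprime $u,v$ with $u\le Q$ and
$e=|ux-vy|<y/Q\le\delta/Q$. From $\alpha\le1$ we get $v<u+1$, that is, $v\le u$. If $v=0$ then
$x\le e<\delta/Q$. As $y\le1/9$, the product $xy$ is then already small enough.

So let $v\ge1$. By Theorem~\ref{thm: short schedules}, $(u,v)$ has a schedule with
$2^J\le2^T\le3u^{19/10}$. The scale of $(x,y;u,v)$ satisfies $\lambda\le y/u\le\delta/u$. Therefore
\begin{equation*}
	2^{T+1}\lambda\;\le\;6\,u^{9/10}\delta\;\le\;6\,Q^{9/10}\delta\;=\;\frac23
	\qquad\text{and}\qquad
	2^Je\;\le\;3\,Q^{19/10}\cdot\frac\delta Q\;=\;\frac13 .
\end{equation*}
So~\eqref{eqn: reservoir} holds. By Lemma~\ref{lem: execution}, at most $T+1$ pourings make the product
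at most $2^{T+1}\lambda e\le\frac23\,\delta/Q$. Finally,
$2^{T+1}\le6\,Q^{19/10}=6\,(9\delta)^{-19/9}\le\delta^{-19/9}$, which gives the bound on the number of
pourings.
\end{proof}

Define the \emph{level} of a state to be $\log(1/a)$, where $a$ is its smallest volume. The level is
infinite if some vessel is empty.

\begin{lemma}\label{lem: round}
From any state of finite level $t\ge110$, there is a sequence of at most $\frac{28}{9}\,t$ pourings that
produces a state whose level $t'$ satisfies $t'-109\ge\frac{19}{18}\,(t-109)$.
\end{lemma}

\begin{proof}
Let $\delta=2^{(1-t)/2}$ and $\rho=8\,\delta^{19/9}$. As $t\ge110$, we have $\delta\le1/9$ and $\rho\le1/16$.
We proceed in three steps.
\begin{itemize}
\item By Lemma~\ref{lem: split}, at most $t+1$ pourings produce two volumes that are at most $\delta$.
\item By Lemma~\ref{lem: gain}, at most $\frac{19}{18}(t-1)$ further pourings make their product at most $\rho$.
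\item By Lemma~\ref{lem: merge}, at most $\log(1/\rho)\le\frac{19}{18}(t-1)$ further pourings produce a volume
	that is at most $4\rho$.
\end{itemize}
In total we use at most $t+1+\frac{19}{9}(t-1)\le\frac{28}{9}\,t$ pourings. The new level satisfies
\begin{equation*}
	t'\;\ge\;\log\frac1{4\rho}\;=\;\frac{19}{18}\,(t-1)-5\;=\;109+\frac{19}{18}\,(t-109). \qedhere
\end{equation*}
\end{proof}

\myparagraph{Completing the proof}
To prove Theorem~\ref{thm: main}(a), let $\Lambda=\log(1/\varepsilon)$. We need to reach level at least
$\Lambda$, and we stop as soon as we do.

While the level is less than $110$, we apply Lemma~\ref{lem: halving}. Each application takes at most $111$
pourings and increases the level by at least $1$. So this initial phase takes $O(1)$ pourings.

Afterwards we repeatedly apply Lemma~\ref{lem: round}. Suppose that we apply it $m\ge1$ times, to states of
levels $t_1,\dots,t_m$. All these levels are at least $110$ and less than $\Lambda$. By the lemma,
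\begin{equation*}
	1\;\le\;t_i-109\;\le\;\Big(\frac{18}{19}\Big)^{m-i}(t_m-109)\;\le\;\Big(\frac{18}{19}\Big)^{m-i}\Lambda
	\qquad\text{for } i=1,\dots,m.
\end{equation*}
Taking $i=1$ shows that $m=O(\log\Lambda)$. Summing over $i$ gives $\sum_i(t_i-109)\le19\Lambda$. The number of
pourings in this phase is therefore at most
\begin{equation*}
	\frac{28}{9}\sum_{i=1}^m t_i\;\le\;\frac{28}{9}\,(19\Lambda+109m)
	\;=\;\frac{532}{9}\,\Lambda+O(\log\Lambda)\;\le\;60\Lambda+O(1).
\end{equation*}
This proves part~(a).

For part~(b), choose any three of the $k$ vessels, and let $n'\le n$ be their total volume. Apply part~(a)
to their normalized volumes, with $\varepsilon=1/(2n')$. After at most $60\log n+O(1)$ pourings some vessel
holds at most $1/2$, in the original units. Pourings keep the volumes integral, so this vessel is empty.
The matching lower bound is Observation~\ref{obs: lower bound}. \qed

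%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Polynomial Running Time}
\label{sec: running time}

It remains to prove Theorem~\ref{thm: main}(c). The construction from Section~\ref{sec: log bound}, for
three vessels with integer volumes, is summarized in Algorithm~\ref{alg: empty}.

\begin{algorithm}[ht]
\caption{EmptyVessel($a,b,c$)}
\label{alg: empty}
\begin{algorithmic}[1]
\State $n\gets a+b+c$; divide all volumes by $n$
\While{no vessel is empty}
	\State $t\gets$ the level of the current state
	\If{$t<110$}
		\State halve the smallest volume \Comment{Lemma~\ref{lem: halving}}
	\Else
		\State $\delta\gets2^{(1-t)/2}$; \ $\rho\gets8\,\delta^{19/9}$
		\State make two volumes at most $\delta$ \Comment{Lemma~\ref{lem: split}}
		\State make their product at most $\rho$ \Comment{Lemma~\ref{lem: gain}}
		\State make one volume at most $4\rho$ \Comment{Lemma~\ref{lem: merge}}
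	\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

All volumes are multiples of $1/n$. The level $t$ is represented by the smallest volume $2^{-t}$. The
numbers $\delta$, $\rho$ and $Q$ may be irrational, but their $18$th powers are rationals with
$O(\log n)$ bits. So we can compare them exactly with rationals, and we can find $\lfloor Q\rfloor$ by
binary search.

In Lemma~\ref{lem: split} there is no need to try all values of $q$. One division finds a multiple of $S$
in the covered interval, and another one finds the nearest point of the progression. The pairs $(u,v)$ in
Lemmas~\ref{lem: merge} and~\ref{lem: gain} are convergents of $x/y$, so they can be computed with
Euclid's algorithm.

Each schedule has $O(\log n)$ moves, and a move at most doubles the entries, so all entries have
$O(\log n)$ bits. Choosing a block in Lemma~\ref{lem: block} requires only comparing $r$ with the
rationals $1$, $1/3$ and $\eta^{10}$. Algorithm~\ref{alg: empty} thus runs in time polynomial in $\log n$.

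%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Final Comments}
\label{sec: final comments}

We have shown that the double pouring problem requires $\Theta(\log n)$ pourings in the worst case, for
every fixed number $k\ge3$ of vessels. Applying Theorem~\ref{thm: main} repeatedly, we can also collect all
the water in two vessels with $O(k\log n)$ pourings.

The leading constant remains open. For three vessels it lies between $1$, by~\cite{frw}, and $60$. We did not
try to optimize our bound, and the computed values in~\cite{oeis} suggest that the truth is much closer to
$1$. One way to reduce the constant would be to improve the exponent $19/10$ in
Theorem~\ref{thm: short schedules}. Finding the best exponent is a question about a variant of the binary gcd
algorithm that may be of independent interest.

Our algorithm ignores all but three vessels, so it is natural to ask how much the others can help when $k$
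grows with $n$. The counting argument in Observation~\ref{obs: lower bound} leaves room for a saving of a
factor of order $\log k$. Finally, we do not know whether a \emph{shortest} solution of a given instance can
be computed in time polynomial in $\log n$, even for three vessels.

\end{document}
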